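\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{Generic graphings have few circulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kun and T\'oth proved that, for all $d\ge 3$ and $k$, some $d$-regular treeing has a $k$-dimensional space of $L^2$ circulations. Their treeing is an inverse limit of finite graphs, each obtained from the previous one by several rounds of surgery.

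We give a short proof by Baire category. If the domains and ranges of finitely many measure preserving bijections are prescribed, then a generic choice of the bijections generates a treeing in which every $L^2$ circulation is constant along each bijection. The theorem and the three applications given by Kun and T\'oth follow by choosing the domains and ranges. A change of sign in the proof shows that a generic action of a free group has no measurable perfect matching, which answers a question of Thornton.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A regular bipartite graph always has a perfect matching, but a regular bipartite graphing need not have a measurable one. Laczkovich \cite{Lac} found an example of degree $2$, and Kun \cite{Kun} found acyclic examples of every degree $d\ge3$. Kun's treeings have no nonzero integrable \emph{circulation}, that is, no flow without sources and sinks. His proof rests on the duality between circulations and potentials in Lov\'asz's theory of flows on measurable spaces \cite{Lov}.

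Kun and T\'oth then showed that any finite number of independent circulations can be kept while all the others are destroyed. The purpose of this paper is to give a short proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{KT}}]\label{thm:main}
Let $d\ge3$ and $k\ge0$ be integers. Then some $d$-regular treeing $\mcT$ has the property that its circulations in $L^2(E(\mcT),\eta)$ form a space of dimension exactly $k$.
\end{theorem}

Here $\eta$ is the edge measure. We deduce the theorem from a statement about generic graphings. Let $X=[0,1)$ with Lebesgue measure $\lambda$, and fix Borel sets $A_1,B_1,\dots,A_m,B_m\subseteq X$ with $\lambda(A_i)=\lambda(B_i)>0$. Let $\Omega$ be the space of tuples $T=(T_1,\dots,T_m)$ of measure preserving bijections $T_i\colon A_i\to B_i$, with the weak topology. For $T\in\Omega$, let $\mcG_T$ be the multigraph on $X$ that has an edge $(i,x)$ joining $x$ to $T_ix$ for each $i$ and each $x\in A_i$.

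\begin{theorem}\label{thm:generic}
The following hold for all $T$ in a dense $G_\delta$ subset of $\Omega$.
\begin{enumerate}
\item Almost every component of $\mcG_T$ is a tree. Thus $\mcG_T$ is a treeing with degree function $\sum_i(\one_{A_i}+\one_{B_i})$.
\item The $L^2$ circulations of $\mcG_T$ are exactly the antisymmetric functions given by $\varphi(x,T_ix)=c_i$, where the constants $c_1,\dots,c_m\in\R$ satisfy
\begin{equation}\label{eq:relation}
\sum_{i=1}^m c_i\,(\one_{A_i}-\one_{B_i})=0\quad\text{a.e.}
\end{equation}
\end{enumerate}
\end{theorem}

To prescribe the circulations, then, one only has to prescribe the linear relations among $m$ step functions. The three applications in \cite{KT}, obtained there by adapting the construction to each case, also become special cases. The first concerns \emph{balanced orientations}, in which every indegree equals the corresponding outdegree.

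\begin{theorem}[{\cite[Theorem 1.2]{KT}}]\label{thm:orientation}
Let $d\ge2$. Some $2d$-regular treeing has a measurable balanced orientation whose multiples are its only $L^2$ circulations. This treeing is not the Schreier graphing of a pmp action of the free group $\F_d$.
\end{theorem}

The other two concern group actions, always taken with the standard generators.

\begin{theorem}[{\cite[Theorem 1.3]{KT}}]\label{thm:schreier}
Let $d\ge2$. For some essentially free pmp action of $\F_d$, the unit flows along the $d$ generators span all $L^2$ circulations of the Schreier graphing.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{KT}}]\label{thm:coloring}
Let $d\ge3$. For some essentially free pmp action of $(\Z/2\Z)^{*d}$, the $d$ generators give the only measurable perfect matchings of the Schreier graphing.
\end{theorem}

Finally, we answer a question of Thornton recorded in \cite[Question 5.1]{KT}. To our knowledge it has remained open.

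\begin{theorem}\label{thm:thornton}
Let $d\ge2$. A generic pmp action of $\F_d$ on $X$ is essentially free, and its Schreier graphing has no measurable perfect matching.
\end{theorem}

\paragraph{Earlier work.}
The idea of destroying a circulation by adding a height coordinate, whose gradient imitates a given edge function away from the extreme heights, is due to Kun \cite{Kun}. Kun and T\'oth \cite{KT} developed it in $L^2$, and the equality of measures that closes up the top and bottom levels in our Lemma~\ref{lem:dense} is the simplest instance of their Deficiency Lemma. What is new here is to apply this idea to one Haar function at a time, as a small perturbation on a fixed vertex space. We use no result of these two papers.

The category method in ergodic theory goes back to Oxtoby and Ulam \cite{OU} and Halmos \cite{Hal}. For $m=1$ and $A_1=B_1=X$, Theorem~\ref{thm:generic} is the classical fact that a generic transformation is aperiodic and ergodic. Freeness of the generic action of a countable group is due to Glasner and King \cite{GK}. A related density property of coboundaries, for existentially closed actions and cocycles into finite groups, appears in work of Goldbring, Seward and Tucker-Drob \cite{GST}.

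\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and states the textbook facts we need. Section~\ref{sec:main} proves Theorems~\ref{thm:generic} and~\ref{thm:main}. Section~\ref{sec:applications} proves Theorems~\ref{thm:orientation}--\ref{thm:thornton}, and Section~\ref{sec:further} discusses other integrability conditions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphings and circulations}

We use the conventions of \cite{KT}. A \emph{graphing} $\mcG$ on $(X,\lambda)$ is a graph whose edges come from countably many measure preserving partial Borel bijections of $X$. It is a \emph{treeing} if almost all of its components are trees. Our graphings have bounded degree. The components that meet a given null set form a null set, so we discard null sets freely.

The set $E(\mcG)$ contains each edge in both directions. The edge measure $\eta$ is the probability measure on $E(\mcG)$ proportional to $S\mapsto\int_X|\{y:(x,y)\in S\}|\,d\lambda(x)$. A \emph{circulation} is a function $\varphi\colon E(\mcG)\to\R$ such that $\varphi(y,x)=-\varphi(x,y)$, and $\sum_{y\sim x}\varphi(x,y)=0$ for almost every $x$.

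\subsection{The weak topology and Haar functions}\label{subsec:facts}

Let $A,B\subseteq X$ be Borel sets with $\lambda(A)=\lambda(B)>0$. Write $\Iso(A,B)$ for the set of measure preserving Borel bijections $A\to B$, up to equality almost everywhere. In the \emph{weak topology}, a basic neighborhood of $T$ consists of all $S$ with $\lambda(SF\sd TF)<\delta$ for finitely many given Borel sets $F\subseteq A$. We need two standard facts.
\begin{itemize}
\item The set $\Iso(A,B)$ is nonempty \cite[Theorem 17.41]{Kec}.
\item The space $\Iso(A,A)$ is Polish \cite[17.46]{Kec}. Composing with a fixed bijection, so is $\Iso(A,B)$.
\end{itemize}
Hence $\Omega=\prod_i\Iso(A_i,B_i)$ is a nonempty Polish space, and the Baire category theorem applies to it.

Fix a measure preserving identification of $A$ with the interval $[0,\lambda(A))$, and halve this interval repeatedly. A \emph{Haar function} on $A$ is a function $\one_I-\one_J$, where $I$ and $J$ are the two halves of one of the resulting dyadic intervals. There are countably many Haar functions, and they have two familiar properties.
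\begin{itemize}
\item[(H1)] Given finitely many distinct points of $A$, some Haar function is $\pm1$ at the first point and $0$ at the others.
\item[(H2)] A function in $L^2(A)$ that is orthogonal to all Haar functions is constant almost everywhere.
\end{itemize}
For (H1), take a short dyadic interval around the first point. For (H2), note that such a function has the same average over every dyadic interval.

\section{Finitely many circulations}\label{sec:main}

\subsection{Strategy}

We regard $H=\bigoplus_{i=1}^m L^2(A_i)$ as the space of edge functions: $f=(f_i)$ has the value $f_i(x)$ on the edge $(i,x)$. This space does not depend on $T$. A \emph{potential} will be a Borel function $h\colon X\to\R$ with finitely many values. Its \emph{gradient} with respect to $T\in\Omega$ is
\[
\nabla_Th=\big(h\circ T_i-h|_{A_i}\big)_{i=1}^m\in H .
\]
A \emph{Haar vector} is an element of $H$ with a Haar function in one coordinate and zero in the others.

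We show that for generic $T$ every Haar vector is a limit of gradients. Gradients sum to zero around cycles, so (H1) will rule out cycles. Gradients are also orthogonal to circulations, so (H2) will force circulations to be constant along each $T_i$.

\subsection{Construction}

\begin{lemma}\label{lem:dense}
For every Haar vector $f$ and every $\varepsilon>0$, the set
\[
U(f,\varepsilon)=\{T\in\Omega:\ \|\nabla_Th-f\|<\varepsilon\text{ for some potential }h\}
\]
is open and dense in $\Omega$.
\end{lemma}

\begin{proof}
For a Borel set $Q\subseteq B_i$ and $F=T_i^{-1}Q$ we have $\|\one_Q\circ S_i-\one_Q\circ T_i\|^2=\lambda(S_iF\sd T_iF)$. By linearity, $T\mapsto\nabla_Th$ is continuous for each potential $h$. So $U(f,\varepsilon)$ is open.

For density, let $f_r=\one_I-\one_J$ be the nonzero coordinate of $f$. Fix $T\in\Omega$ and a basic neighborhood of $T$, given by $\delta>0$ and finitely many sets $F\subseteq A_i$ for each $i$. Choose a finite Borel partition $\mathcal P_i$ of $A_i$ such that each of these sets is a union of parts, and $f_i$ has a constant value $f_i(P)\in\{-1,0,1\}$ on each part $P$.

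Let $N$ be a large integer. All the sets $P$ and $T_iP$, for $P\in\mathcal P_i$ and $1\le i\le m$, together generate a finite algebra. Cut each of its atoms into $N$ pieces of equal measure, numbered $1,\dots,N$, and let $h(x)$ be the number of the piece containing $x$. Write $Y^j=Y\cap\{h=j\}$. Then $\lambda(Y^j)=\lambda(Y)/N$ for every set $Y$ in the algebra.

We now define $S\in\Omega$. For $P\in\mathcal P_i$ and $1\le j\le N$, let $S_i$ be any measure preserving bijection
\begin{equation}\label{eq:shift}
P^j\longrightarrow (T_iP)^{j+f_i(P)},\qquad\text{provided that }1\le j+f_i(P)\le N .
\end{equation}
For fixed $i$, the sources in \eqref{eq:shift} are pairwise disjoint, and so are the targets. If $i\ne r$, they exhaust $A_i$ and $B_i$. If $i=r$, the unused part of $A_r$ is $Z=I^N\cup J^1$, and the unused part of $B_r$ is $(T_rJ)^N\cup(T_rI)^1$. These four sets have the same measure because $\lambda(I)=\lambda(J)$. So we can complete $S_r$ by measure preserving bijections
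\begin{equation}\label{eq:close}
I^N\longrightarrow (T_rJ)^N,\qquad J^1\longrightarrow (T_rI)^1 .
\end{equation}

The gradient $\nabla_Sh$ equals $f$ on the edges \eqref{eq:shift} and vanishes on the edges \eqref{eq:close}. Therefore
\[
\|\nabla_Sh-f\|^2=\lambda(Z)\le 1/N .
\]
Moreover, each of the given sets $F\subseteq A_i$ satisfies $S_i(F\setminus Z)\subseteq T_iF$. Since $S_iF$ and $T_iF$ have equal measure, it follows that $\lambda(S_iF\sd T_iF)\le2/N$. For large $N$, then, $S$ lies both in $U(f,\varepsilon)$ and in the given neighborhood of $T$.
\end{proof}

\subsection{Eliminating cycles and circulations}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By Lemma~\ref{lem:dense} and the Baire category theorem, the intersection of the sets $U(f,1/n)$, over all Haar vectors $f$ and all $n\ge1$, is a dense $G_\delta$. Fix $T$ in this intersection. Every Haar vector is then a limit in $H$ of gradients $\nabla_Th_n$.

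(1) Passing to subsequences, we may assume that these countably many limits hold almost everywhere. After discarding a null set of components, they hold at every edge. Suppose that a cycle remains, where loops and pairs of parallel edges count as cycles. Sum edge functions around it, with a minus sign for each edge traversed backwards. For a gradient the sum telescopes to $0$, so it is $0$ for every Haar vector as well. But by (H1), some Haar vector is $\pm1$ on one edge of the cycle and $0$ on the others. This is a contradiction.

In particular $\mcG_T$ is a simple graph. A vertex $x$ lies on one edge for each $A_i$ containing it and one for each $B_i$ containing it, which gives the degree.

(2) The formula $\varphi_i(x)=\varphi(x,T_ix)$ now identifies the antisymmetric functions in $L^2(E(\mcG_T),\eta)$ with $H$. Such a function is a circulation exactly when
\[
\dv\varphi:=\sum_{i=1}^m\big(\varphi_i-\varphi_i\circ T_i^{-1}\big)
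\]
vanishes almost everywhere, where the two terms are extended by zero outside $A_i$ and $B_i$ respectively. As the $T_i$ preserve measure, every potential $h$ satisfies
\[
\langle\varphi,\nabla_Th\rangle=-\int_X h\,\dv\varphi\,d\lambda .
\]
Thus a circulation is orthogonal to all gradients, and hence to all Haar vectors. By (H2), each $\varphi_i$ is a constant $c_i$. Finally, for any constants $\varphi_i=c_i$, the function $\dv\varphi$ is the left side of \eqref{eq:relation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D_\ell$ be the set of $x\in X$ whose $\ell$th binary digit is $0$. The Rademacher functions $\one_{D_\ell}-\one_{X\setminus D_\ell}$ are orthonormal, hence linearly independent.

If $k\ge1$, split $X$ into intervals $C_1,\dots,C_k$ of positive length, and apply Theorem~\ref{thm:generic} to the pairs
\[
(C_1,C_1),\ \dots,\ (C_k,C_k),\qquad (D_1,X\setminus D_1),\ \dots,\ (D_{d-2},X\setminus D_{d-2}).
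\]
The resulting treeing is regular of degree $2+(d-2)=d$. Equation \eqref{eq:relation} leaves the first $k$ coefficients free and forces the others to vanish. So the space of $L^2$ circulations has dimension $k$.

If $k=0$, use the pairs $(D_\ell,X\setminus D_\ell)$ for $1\le\ell\le d$. The degree is again $d$, and \eqref{eq:relation} has only the zero solution.
\end{proof}

\begin{remark}
For $k\ge1$, the treeing is ergodic if we choose $C_1\supseteq X\setminus D_1$. Indeed, let $Y$ be a Borel union of components. The function equal to $\one_Y$ along the first $k$ maps and to $0$ along the others is a circulation, so $Y$ is a union of some of the $C_j$ up to a null set. Passing to the complement if necessary, we may assume that $Y$ misses $C_1$, so that $Y\subseteq D_1$. But one of our maps sends $D_1$ to its complement, so $Y$ is null.
\end{remark}

\section{Applications}\label{sec:applications}

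In each of the first three proofs we choose the pairs $(A_i,B_i)$ and take any $T$ given by Theorem~\ref{thm:generic}.

\subsection{Balanced orientation}

\begin{proof}[Proof of Theorem~\ref{thm:orientation}]
Split $X$ into equal intervals $X_v$, indexed by the $d$-element subsets $v$ of $\{1,\dots,2d\}$. For $1\le i\le 2d$ put $A_i=\bigcup_{v\ni i}X_v$ and $B_i=X\setminus A_i$. Both sets have measure $1/2$. Every point lies in $d$ of the $A_i$ and in $d$ of the $B_i$. So $\mcG_T$ is $2d$-regular, and directing each edge from $x$ to $T_ix$ gives a balanced orientation.

On $X_v$, equation \eqref{eq:relation} reads $\sum_{i\in v}c_i=\sum_{i\notin v}c_i$. Exchanging an element of $v$ with one outside $v$ shows that all the $c_i$ are equal. Hence every $L^2$ circulation is a multiple of the orientation. An action of $\F_d$ generating the treeing would give $d\ge2$ independent bounded circulations, so there is none.
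\end{proof}

\subsection{Schreier graphing}

\begin{proof}[Proof of Theorem~\ref{thm:schreier}]
Take $A_i=B_i=X$ for $1\le i\le d$. Then $\Omega$ is the space of pmp actions of $\F_d$ on $X$. The action $T$ is essentially free because $\mcG_T$ has no cycles. Equation \eqref{eq:relation} holds for all $c\in\R^d$, so the $L^2$ circulations are the linear combinations of the unit flows along the generators.
\end{proof}

\subsection{Proper edge coloring}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
Take $A_i=[0,1/2)$ and $B_i=[1/2,1)$ for $1\le i\le d$. The involutions $T_i\cup T_i^{-1}$ define an action of $(\Z/2\Z)^{*d}$, which is essentially free because $\mcG_T$ has no cycles. If $M$ is a measurable perfect matching, then $\varphi_i(x)=\one_M(i,x)-1/d$ is a bounded circulation. Each $\varphi_i$ is therefore constant, so $M$ contains either almost all or almost none of the edges of each generator. Being a perfect matching, it consists of the edges of exactly one generator.
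\end{proof}

\subsection{Perfect matchings in actions of free groups}

\begin{proof}[Proof of Theorem~\ref{thm:thornton}]
Take $A_i=B_i=X$ for $1\le i\le d$, and put $\nabla_T^+u=(u\circ T_i+u)_{i=1}^d$ for a potential $u$. We claim that Lemma~\ref{lem:dense} remains true with $\nabla^+$ in place of $\nabla$.

Openness is proved as before. For density, repeat the construction, but replace every target set $Y^j$ in \eqref{eq:shift} and \eqref{eq:close} by $Y^{N+1-j}$. This still defines an element $S\in\Omega$, with the same bound $\lambda(S_iF\sd T_iF)\le 2/N$. Now $N+1-h(S_ix)-h(x)$ equals $f_i(x)$ on the edges \eqref{eq:shift} and $0$ on the edges \eqref{eq:close}. So the potential $u=(N+1)/2-h$ satisfies $\|\nabla_S^+u-f\|^2\le1/N$, proving the claim.

Consequently, a generic $T$ is essentially free by Theorem~\ref{thm:generic}, and every Haar vector is a limit of vectors $\nabla_T^+u$. Suppose that $\mcG_T$ has a measurable perfect matching $M$, and put $\psi_i(x)=\one_M(i,x)-1/(2d)$. Exactly one of the $2d$ edges at almost every vertex lies in $M$, so $\sum_i(\psi_i+\psi_i\circ T_i^{-1})=0$. Hence
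\[
\langle\psi,\nabla_T^+u\rangle=\int_X u\sum_{i=1}^d\big(\psi_i+\psi_i\circ T_i^{-1}\big)\,d\lambda=0
\]
for every potential $u$. By (H2), each $\psi_i$ is constant. So $M$ contains either almost all or almost none of the edges of each generator. Every generator contributes two edges at each vertex, so almost every vertex has even degree in $M$, a contradiction.
\end{proof}

\section{Further directions}\label{sec:further}

\paragraph{Integrable circulations.}
The error in Lemma~\ref{lem:dense} is bounded by $1$ and supported on a set of measure at most $1/N$, so it is small in every $L^q$ with $q<\infty$. The same proof therefore gives Theorem~\ref{thm:generic} for circulations in $L^p$, for any $p>1$. It does not reach $p=1$, because a uniform bound on a gradient is not an open condition in the weak topology. For $k=0$, Kun's construction \cite{Kun} does exclude all nonzero integrable circulations.

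\begin{question}
Does the second part of Theorem~\ref{thm:generic} hold for circulations in $L^1$?
\end{question}

\end{document}
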